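\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Li}{\mathrm{L}^\infty}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator*{\esssup}{ess\,sup}
\begin{document}
\title{\bf Nonlinear expectations without translation invariance:\\ representation by BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract.} We consider filtration-consistent nonlinear expectations on a Brownian filtration which are continuous under bounded convergence and locally Lipschitz for the supremum norm. We prove that, on each bounded range of terminal values, they are given by a BSDE after an adapted change of scale. The generator is automatically monotone in the first unknown and of at most quadratic growth in the second. No translation invariance, domination or convexity is assumed, and the change of scale cannot be omitted. Cash-subadditive dynamic risk measures are represented as an application.
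\end{quote}

\section{Introduction}

Let $B$ be a Brownian motion and consider the backward stochastic differential equation (BSDE)
\begin{equation}\label{usual}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s,\qquad 0\le t\le T,
\end{equation}
with $g(t,y,0)=0$. When it is well posed, the map $\xi\mapsto Y_t$ is a nonlinear conditional expectation, Peng's $g$-expectation \cite{Pen97}. Coquet, Hu, M\'emin and Peng \cite{CHMP02} turned its properties into axioms and called the resulting objects $\F$-expectations. The converse problem goes back to their paper: must a sufficiently regular $\F$-expectation $\E$ come from a BSDE?

They proved that it does if $\E$ is translation invariant, that is $\E_t(\xi+c)=\E_t(\xi)+c$, and dominated by the $g$-expectation with $g=\lambda|z|$. Later work has mostly kept translation invariance, which corresponds to generators free of $y$. See Hu, Ma, Peng and Yao \cite{HMPY08} and Zheng \cite{Zhe24} for quadratic and locally Lipschitz dominations, Cohen \cite{Coh12} for general filtrations, and \cite{DPR10,DHB11} for concave functionals.

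Without translation invariance, the reference result is Peng's \cite{Pen05}. It requires the differences of $\E$ to be dominated, on every time interval, by the BSDE with generator $\lambda(|y|+|z|)$. Zheng and Li \cite{ZL18} replace $\lambda|z|$ by a modulus of continuity. For convex cash-subadditive risk measures, Drapeau, Kupper, Rosazza Gianin and Tangpi \cite{DKRT16} obtain a minimal supersolution from a dual representation of prescribed form. In all these results a differential structure is already present in the hypotheses. The lack of a general correspondence in the cash non-additive case is pointed out by Bensaid, Dumitrescu, Matoussi and Sabbagh \cite[Section 1]{BDMS26}. We also mention the recent preprint \cite{FLRZ26} on characterizing BSDE-induced risk measures by their acceptance sets, with which we have not made a detailed comparison.

A simple example shows what can be expected. Put
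\begin{equation}\label{example}
v(x)=\int_0^x\big(2+\sin(1/s)\big)\,ds,\qquad \E_t(\xi)=v\Big(\e\big[v^{-1}(\xi)\,\big|\,\F_t\big]\Big).
\end{equation}
This $\F$-expectation is Lipschitz in every $\mathrm L^p$, $1\le p\le\infty$. Take $B$ one-dimensional, let $\sigma$ be its exit time from $[-1,1]$ capped by $T$, and let $\xi=v(B_\sigma)$. Then $\E_t(\xi)=v(B_{t\wedge\sigma})$ is not a semimartingale: its drift would have total variation at least $\frac12\int_0^\sigma|v''(B_s)|\ind_{B_s\ne0}\,ds$, which is infinite by the occupation formula. So no equation \eqref{usual} represents $\E$. On the other hand, $v^{-1}(\E_t(\xi))$ solves the simplest BSDE of all.

We prove that a bad choice of scale is the only obstruction. Suppose that $\E$ is continuous under bounded convergence and that the maps $\E_t$ are uniformly Lipschitz for the supremum norm. Then there are adapted, increasing, bi-Lipschitz functions $U_t$ such that, for every bounded $\xi$, the process $X_t=U_t(\E_t(\xi))$ is the unique bounded solution of
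\begin{equation}\label{bsde}
X_t=\xi+\int_{(t,T]} f(s,X_{s-},Z_s)\,dA_s-\int_t^T Z_s\cdot dB_s,\qquad 0\le t\le T.
\end{equation}
The clock $A$ and the generator $f$ do not depend on $\xi$, and $f$ is nonincreasing in $x$ and at most quadratic in $z$. If the $\E_t$ are only locally Lipschitz, the same holds on each ball of $\Li$.

The method comes from the localization procedure of Briand and Hu \cite{BH06}. They find an a priori bound common to a whole family of solutions, work up to the time $\tau_k$ at which it becomes large, and then patch the intervals $[0,\tau_k]$ together. Here there is no generator from which to compute a bound. We derive one from the axioms: before $\tau_k$, no $\E$-martingale which is bounded below by a given constant can climb from one given level to another with conditional probability above $1-1/k$. This yields the semimartingale property, the clock and the quadratic growth.

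Three other ideas are borrowed. The scale is built from chains of small steps, like Kobayashi's pseudo-distance \cite{Ko67}. Changing the unknown to make a generator monotone is the device behind Kobylanski's comparison theorem \cite{Kob00}; we do it before any generator is known. The passage from discrete estimates to semimartingales is modelled on proofs of the Bichteler--Dellacherie theorem such as \cite{BS14}.

Section~\ref{not} fixes the notations. Section~\ref{main} contains the a priori bound, the main theorem and the construction of the scale, and Section~\ref{proof} completes the proof. Section~\ref{add} gives a case where \eqref{usual} itself holds and discusses the limits of the result. Section~\ref{cash} deals with cash-subadditive risk measures.

\section{Notations}\label{not}

Fix $T>0$. Let $B$ be a $d$-dimensional Brownian motion, $(\F_t)$ its augmented filtration and $\mathcal P$ the predictable $\sigma$-field on $(0,T]\times\Omega$. In this filtration local martingales are stochastic integrals, every stopping time $\sigma$ is predictable, and $\F_\sigma=\F_{\sigma-}$. We write $\Li_t$ for $\Li(\F_t)$, $\|\cdot\|$ for its norm, and ucp for uniform convergence in probability. A \emph{localizing sequence} is a nondecreasing sequence of stopping times $\tau_k\le T$ with $\p(\tau_k=T)\to1$.

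Let $D_n$ be the grid of points $t_j=jT2^{-n}$, $0\le j\le2^n$, let $D=\bigcup_nD_n$, and let $\Delta_jW=W_{t_{j+1}}-W_{t_j}$. A process is \emph{$D_n$-elementary} if on each $(t_j,t_{j+1}]$ it equals an $\F_{t_j}$-measurable variable. Given a finite measure on $\mathcal P$, a predictable process with values in a finite set is the a.e.\ limit of $D_n$-elementary processes with values in that set.

We use two classical facts \cite{DM82,BS14}. First, a bounded adapted process $(W_t)_{t\in D}$ with
\begin{equation}\label{quasi}
\sup_n\ \e\sum_j\big|\e[\Delta_jW\,|\,\F_{t_j}]\big|<\infty
\end{equation}
has a.s.\ right and left limits along $D$, and a bounded adapted c\`adl\`ag process satisfying \eqref{quasi} is a semimartingale. Second, an adapted c\`adl\`ag process is a semimartingale if it agrees on $[0,T)$ with semimartingales on events of probability arbitrarily close to one.

Following \cite{CHMP02}, an \emph{$\F$-expectation} is a map $\E:\Li_T\to\R$ such that
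\begin{itemize}
\item $\E(c)=c$ for constants $c$;
\item $\xi\le\xi'$ implies $\E(\xi)\le\E(\xi')$, with equality only if $\xi=\xi'$ (strict monotonicity);
\item for all $\xi$ and $t$ there is $\E_t(\xi)\in\Li_t$ with $\E(\ind_F\xi)=\E(\ind_F\E_t(\xi))$ for all $F\in\F_t$.
\end{itemize}
As in \cite{CHMP02}, strict monotonicity implies that $\E_t$ is uniquely defined and monotone, that it is the identity on $\Li_t$, and that $\E_s\E_t=\E_s$ for $s\le t$. It is also \emph{local}: if $\xi=\xi'$ on $F\in\F_t$, then $\E_t\xi=\E_t\xi'$ on $F$.

If a stopping time $\rho$ takes finitely many values, put $\E_\rho\xi=\sum_t\ind_{\rho=t}\E_t\xi$. Backward induction and locality give $\E_{\rho'}\E_\rho=\E_{\rho'\wedge\rho}$. In the same way, if $\rho\le\rho'$ are $D_n$-valued and $W$ is bounded and adapted,
\begin{equation}\label{os}
\E_{t_j}(W_{t_{j+1}})\le W_{t_j}\text{ on }\{\rho\le t_j<\rho'\}\text{ for all }j\quad\Longrightarrow\quad\E_\rho(W_{\rho'})\le W_\rho .
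\end{equation}
``By symmetry'' refers to the $\F$-expectation $\xi\mapsto-\E(-\xi)$.

\section{Locally Lipschitz nonlinear expectations}\label{main}

We make two assumptions on the $\F$-expectation $\E$. The first is
\begin{equation}\label{h1}\tag{H1}
\sup_n\|\xi_n\|<\infty\ \text{ and }\ \xi_n\to\xi\text{ a.s.}\quad\Longrightarrow\quad\E(\xi_n)\to\E(\xi).
\end{equation}
Passing to subsequences, convergence in probability is enough here. The second is that for each $r\in(0,\infty)$ there is $L_r\ge1$ such that
\begin{equation}\label{h2}\tag{H2}
\|\E_t\xi-\E_t\xi'\|\le L_r\|\xi-\xi'\|\qquad\text{for all }t\text{ and all }\|\xi\|,\|\xi'\|\le r.
\end{equation}
Both are in force in this section and the next.

\begin{lem}\label{unif}
If $\xi_n\to\xi$ boundedly a.s., then $\sup_{t\in D'}|\E_t\xi_n-\E_t\xi|\to0$ a.s.\ for every countable $D'\subset[0,T]$.
\end{lem}

\begin{proof}
By monotonicity and symmetry we may assume $\xi_n\uparrow\xi$. Given $\eps>0$, \eqref{h2} provides $\eps'>0$ with $\E_t(\xi-\eps')\ge\E_t\xi-\eps$ for all $t$. The events $F_n=\{\sup_{t\in D'}(\E_t\xi-\E_t\xi_n)>\eps\}$ decrease to an event $F$. Using a large finite part of $D'$, we find a finitely valued stopping time $\rho_n$ and $F_n'\in\F_{\rho_n}$ such that $F'_n\subset F_n$, $\p(F_n\setminus F_n')\le1/n$ and $\E_{\rho_n}\xi_n<\E_{\rho_n}\xi-\eps$ on $F_n'$. By locality $\E_{\rho_n}\xi_n\le\E_{\rho_n}(\xi-\eps'\ind_{F_n'})$. Apply $\E$ and let $n\to\infty$. We get $\E(\xi)\le\E(\xi-\eps'\ind_F)$, so $\p(F)=0$.
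\end{proof}

Here is the a priori bound. Its stopping times do not depend on $\eta$.

\begin{lem}\label{loc}
Let $y_0<y_1<y_2$. There is a localizing sequence $(\tau_k)$ such that, for all $n$, all $D_n$-valued stopping times $\rho$ and all bounded $\eta\ge y_0$,
\[
\p(\eta<y_2\,|\,\F_\rho)\ge1/k\qquad\text{on }\{\rho<\tau_k,\ \E_\rho\eta\le y_1\}.
\]
\end{lem}

\begin{proof}
For $E\in\F_T$ put $\eta_E=y_0\ind_E+y_2\ind_{E^c}$. For $t\in D\setminus\{T\}$, let $F_{k,t}\in\F_t$ be the essential union over $E$ of the events
\[
\{\p(E\,|\,\F_t)<1/k,\ \E_t\eta_E\le y_1\}.
\]
It is a countable union. Gluing the corresponding events along an $\F_t$-measurable partition, we get one event $E_{k,t}$ for which both inequalities hold on $F_{k,t}$. Set
\[
\tau_k=\inf\{t\in D\setminus\{T\}:\ \omega\in F_{k,t}\}\wedge T.
\]
These stopping times are nondecreasing in $k$. The stated bound holds because $\eta\ge\eta_E$ for $E=\{\eta<y_2\}$.

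It remains to see that $F=\bigcap_k\{\tau_k<T\}$ is negligible. Define $\rho_k$ like $\tau_k$, with $D$ replaced by a grid so fine that $\p(\tau_k<T=\rho_k)\le1/k$. Put $E_k=\bigcup_{t<T}E_{k,t}\cap\{\rho_k=t\}$. Then $\p(E_k)\le1/k$ and
\[
\E_{\rho_k}\eta_{E_k}\le y_2-(y_2-y_1)\ind_{\rho_k<T}.
\]
Applying $\E$ and using \eqref{h1}, we obtain $y_2\le\E(y_2-(y_2-y_1)\ind_F)$. Hence $\p(F)=0$.
\end{proof}

\begin{lem}\label{paths}
The process $\E_t\xi$ has a continuous version $Y^\xi$. For every stopping time $\sigma\le T$ we have $\E_t(Y^\xi_\sigma)=Y^\xi_{t\wedge\sigma}$, and $Y^\xi_\sigma=\xi$ if $\xi$ is $\F_\sigma$-measurable.
\end{lem}

\begin{proof}
Write $Y_t=\E_t\xi$. Take $y_1<y_2$ and $y_0<\min(y_1,-\|\xi\|)$. On $D_n$, let $\rho_1\le\rho_1'\le\rho_2\le\dots$ be the successive times, capped by $T$, at which $Y\le y_1$, then $Y\ge y_2$, and so on. Lemma~\ref{loc} with $\eta=Y_{\rho'_i}$ gives $\p(\rho_{i+1}<\tau_k)\le(1-1/k)\p(\rho_i<\tau_k)$. This is uniform in $n$, so $Y$ has a.s.\ finitely many upcrossings of $[y_1,y_2]$ along $D$. It therefore has one-sided limits along $D$.

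If $s_n\in D$ decreases strictly to $t$, Lemma~\ref{unif} gives $\E_t\xi=\E_t(Y_{s_n})\to\E_t(Y_{t+})=Y_{t+}$. So there is a c\`adl\`ag version. The first identity follows by approximating $\sigma$ from above, and the second from locality and right continuity.

Finally let $(\sigma_n)$ announce a stopping time $0<\sigma\le T$. Then $\eta_n=\e[Y_\sigma|\F_{\sigma_n}]\to Y_\sigma$ boundedly. By Lemma~\ref{unif}, $Y^{\eta_n}\to Y_{\cdot\wedge\sigma}$ uniformly. At time $\sigma_n$ this gives $\eta_n-Y_{\sigma_n}\to0$, so $Y_{\sigma-}=Y_\sigma$.
\end{proof}

From now on we fix $r\in(0,\infty)$ and $L=L_r$. If $L=\sup_rL_r$ is finite, we also allow $r=\infty$. Put $I=[-r,r]\cap\R$ and let $\Lambda_t$ be the set of $I$-valued elements of $\Li_t$.

A \emph{scale} is a family of $\F_t\otimes\mathcal B(I)$-measurable functions $U_t$, indexed by $D$ or by $[0,T]$, such that
\begin{equation}\label{slope}
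U_t(0)=0,\qquad U_T(y)=y,\qquad (y'-y)/L\le U_t(y')-U_t(y)\le y'-y\quad(y\le y').
\end{equation}
It is \emph{contracting} if, for $s\le t$, $\eta,\eta'\in\Lambda_t$ and constants $c\ge0$,
\begin{equation}\label{contr}
U_t(\eta')\le U_t(\eta)+c\quad\Longrightarrow\quad U_s(\E_s\eta')\le U_s(\E_s\eta)+c.
\end{equation}
Let $V_t:\R\to I$ be the inverse of $U_t$, extended by the values $\pm r$ outside $U_t(I)$. It is nondecreasing and $L$-Lipschitz. For $\xi\in\Lambda_T$ we write
\[
X^\xi_t=U_t(Y^\xi_t).
\]
In particular $X^y_t=U_t(y)$ for a constant $y$.

\begin{thm}\label{mainthm}
Let $\E$ be an $\F$-expectation satisfying \eqref{h1} and \eqref{h2}. Then there is a contracting scale $(U_t)_{t\in[0,T]}$ which is c\`adl\`ag in $t$.

Let $U$ be any such scale and put $O_t=U_{t-}((-r,r))$. There exist
\begin{itemize}
\item a clock $A_t=t+S_t$, where $S$ is predictable, c\`adl\`ag and nondecreasing, and $dS$ is carried by a $dt\otimes d\p$-null predictable set $\Sigma$,
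\item a $\mathcal P\otimes\mathcal B(\R^{1+d})$-measurable function $f(t,x,z)$, defined for $x\in O_t$ and $z\in\R^d$, which does not depend on $z$ on $\Sigma$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[\rm(a)] $f$ is nonincreasing in $x$. For each $z$, the function $f(t,\cdot,\cdot)$ is continuous at $(x,z)$ for all but countably many $x$.
\item[\rm(b)] For each $r'<r$ there are nonnegative predictable processes $\alpha,\gamma$, with $\int_0^T\alpha\,dA+\sup_t\gamma_t<\infty$ a.s., such that
\[
|f(t,x,z)|\le\alpha_t+\gamma_t|z|^2\qquad\text{for }U_{t-}(-r')\le x\le U_{t-}(r').
\]
\item[\rm(c)] If $\|\xi\|<r$, there is $Z^\xi$ such that $(X^\xi,Z^\xi)$ solves \eqref{bsde}. It is the only solution with $\|\sup_t|V_t(X_t)|\,\|<r$. Moreover $f(t,\cdot,\cdot)$ is continuous at $(X^\xi_{t-},Z^\xi_t)$, $dA\otimes d\p$-a.e.
\end{enumerate}
\end{thm}

For $r=\infty$, the class in (c) is that of all bounded solutions.

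\begin{proof}[Construction of a contracting scale indexed by $D$]
For $t\in D$, $c>0$ and $\eta\in\Lambda_t$, consider the largest effect that an extra terminal amount $c$ can have:
\[
\Phi^c_t(\eta)=\esssup\big\{\E_t\big((\xi+c)\wedge r\big):\ \xi\in\Lambda_T,\ \E_t\xi\le\eta\big\}.
\]
By locality this family is directed upwards, and $\Phi^c_t:\Lambda_t\to\Lambda_t$ is local and monotone. We have
\begin{equation}\label{phi}
(\eta+c)\wedge r\le\Phi^c_t(\eta)\le\eta+Lc,\qquad
\Phi^{2c}_t\le\Phi^c_t\circ\Phi^c_t,\qquad
\E_s\circ\Phi^c_t\le\Phi^c_s\circ\E_s\quad(s\le t).
\end{equation}
The first bounds come from the choice $\xi=\eta$ and from \eqref{h2}. For the second relation, if $\xi$ is a competitor for $\eta$, then $(\xi+c)\wedge r$ is a competitor for $\Phi^c_t(\eta)$. For the third, a competitor for $\eta$ at time $t$ is a competitor for $\E_s\eta$ at time $s$, and we apply Lemma~\ref{unif} to an increasing sequence attaining the essential supremum.

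For $\eta\le\eta'$ in $\Lambda_t$, let $m_{n,t}(\eta,\eta')$ be the least (random) integer $m\ge0$ such that the iterate $(\Phi_t^{2^{-n}})^m(\eta)$ is at least $\eta'$. By \eqref{phi},
\[
2^n(\eta'-\eta)/L\le m_{n,t}(\eta,\eta')\le2^n(\eta'-\eta)+1,\qquad m_{n+1,t}\le2m_{n,t}.
\]
So $2^{-n}m_{n,t}$ decreases to a limit $\ell_t$ with $(\eta'-\eta)/L\le\ell_t(\eta,\eta')\le\eta'-\eta$.

Write $\Phi=\Phi_t^{2^{-n}}$. On $\{m_{n,t}(\eta,\eta')=m\}$ with $m\ge1$, monotonicity and locality give $\Phi^{m-1+p}\eta\le\Phi^p\eta'\le\Phi^{m+p}\eta$ for all $p$. Hence, for $\eta\le\eta'\le\eta''$,
\[
0\le m_{n,t}(\eta,\eta')+m_{n,t}(\eta',\eta'')-m_{n,t}(\eta,\eta'')\le1,
\]
and $\ell_t$ is additive. For rational $y\in I$ set $U_t(y)=\ell_t(0,y)$ if $y\ge0$ and $U_t(y)=-\ell_t(y,0)$ if $y\le0$, and extend by continuity. Since $\Phi^c_T(\eta)=(\eta+c)\wedge r$, all of \eqref{slope} holds. Locality, additivity and the bounds on $\ell_t$ give $\ell_t(\eta,\eta')=U_t(\eta')-U_t(\eta)$.

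To prove \eqref{contr}, replace $\eta'$ by $\eta\vee\eta'$, so that $\ell_t(\eta,\eta')\le c$. Take a dyadic number $c'>c$ and, for large $n$, put $\eta_n=\eta'\wedge(\Phi_t^{2^{-n}})^{c'2^n}(\eta)$. Almost surely $\eta_n=\eta'$ eventually. By \eqref{phi},
\[
\E_s\eta\le\E_s\eta_n\le(\Phi_s^{2^{-n}})^{c'2^n}(\E_s\eta),
\]
so $\ell_s(\E_s\eta,\E_s\eta_n)\le c'$. Let $n\to\infty$, using Lemma~\ref{unif}, and then $c'\downarrow c$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{proof}

Let $U$ be a contracting scale. By locality and approximation from above, \eqref{contr} extends to nonnegative $c\in\Li_s$. Applying it to $\eta=Y^\xi_t$ and $\eta'=V_t(X^\xi_t+c)$, we find that for $x\in\Li_s$
\begin{equation}\label{shift}
\E_s\Big(V_t\big(x+X^\xi_t-X^\xi_s\big)\Big)\le V_s(x)\qquad\text{on }\{x\ge X^\xi_s\}.
\end{equation}
The reverse inequality holds on $\{x\le X^\xi_s\}$. Thus a process which copies the increments of lower solutions is a supersolution. This is our substitute for translation invariance.

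\subsection{The localized estimate}
For rational $y\in(-r,r)$ put
\[
\delta=\delta(y)=\frac{1\wedge(r-|y|)}{4L+5},\qquad \W_y=\{\xi:\|\xi-y\|\le\delta\}.
\]
For $\xi\in\W_y$ let $\tX^\xi=X^\xi-X^y$, so that $|\tX^\xi|\le\delta$ and $\tX^y=0$. Apply Lemma~\ref{loc} with
\[
y_0=y-L\delta,\qquad y_1=y+4L\delta,\qquad y_2=y+4(L+1)\delta.
\]
Do the same for the symmetric expectation at $-y$, and let $\tau_k=\tau_k(y)$ be the minimum of the two sequences. Put $\kappa=k/\delta^2$.

A \emph{mixture} on $D_n$ is a process $G=\sum_i\int_0^\cdot\ind_{\nu=i}\,d\tX^{\xi_i}$, considered at the times of $D_n$. Here the $\xi_i$ are finitely many elements of $\W_y$ and $\nu$ is $D_n$-elementary, so the integrals are finite sums.

\begin{lem}\label{count}
Let $G$ be a mixture on $D_n$, and $\theta$ a $D_n$-valued stopping time with $\{t_j<\theta\}\subset\{t_j<\tau_k\}$ for all $j$. Let $M$ be a square integrable martingale with $M_0=0$ such that
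\[
G_t-G_s\ge M_t-M_s-2\delta\qquad\text{for all }s\le t<\theta\text{ in }D_n.
\]
Then $\e|G_\theta|\le\kappa(1+\e M_T^2)$. The same holds with $-G$ in place of $G$.
\end{lem}

\begin{proof}
Let $\rho_0=0$, and let $\rho_{p+1}$ be the first $t>\rho_p$ with $G_t-G_{\rho_p}\notin(-3\delta,4L\delta)$, capped by $\theta$. On $[\rho_p,\rho_{p+1}]$ consider $\widehat G=X^y+4\delta+G-G_{\rho_p}$. Before $\rho_{p+1}$ it lies above all the $X^{\xi_i}$, and each of its steps is a step of one of them. By \eqref{shift} and \eqref{os}, the variable $\eta=V_{\rho_{p+1}}(\widehat G_{\rho_{p+1}})$ satisfies
\[
\E_{\rho_p}\eta\le V_{\rho_p}(X^y_{\rho_p}+4\delta)\le y_1.
\]
The steps of $G$ are bounded by $2\delta$, so $\eta\ge y_0$. If $G_{\rho_{p+1}}-G_{\rho_p}\ge4L\delta$, then $\eta\ge y_2$.

By Lemma~\ref{loc}, on $\{\rho_p<\theta\}$ this upward exit fails with conditional probability at least $1/k$. When it fails, either $\rho_{p+1}=\theta$, which occurs for at most one such $p$, or $M_{\rho_{p+1}}-M_{\rho_p}\le-\delta$. So the number $N$ of indices $p$ with $\rho_p<\theta$ satisfies
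\[
\e N/k\le1+\delta^{-2}\,\e\sum_p(M_{\rho_{p+1}}-M_{\rho_p})^2\le1+\delta^{-2}\,\e M_T^2 .
\]
Finally $|G_\theta|\le(4L+5)\delta N\le N$. The last assertion follows by symmetry.
\end{proof}

\subsection{Semimartingales}

\begin{lem}\label{semi}
A contracting scale indexed by $D$ has one-sided limits in $t$. Its right limits, completed by $U_T$, form a c\`adl\`ag contracting scale. For any c\`adl\`ag contracting scale and any $\|\xi\|<r$, the process $X^\xi$ is a semimartingale.
\end{lem}

\begin{proof}
Let $\xi\in\W_y$ and $\tX=\tX^\xi$, and let $\theta$ be the first point of $D_n$ with $\theta\ge\tau_k$. For $|x|\le\delta$, let $G^x$ be the mixture with steps $\ind_{\tX_{t_j}<x}\Delta_j\tX$. By convexity
\[
K^x=G^x+(x-\tX)^+-(x-\tX_0)^+
\]
is nondecreasing. So Lemma~\ref{count} applies to $G^x$ with $M=0$, and $\e K^x_\theta\le\kappa+2\delta$. Since $\int_{-\delta}^\delta\Delta_jK^x\,dx=\frac12(\Delta_j\tX)^2$, we get
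\begin{equation}\label{qv}
\e\sum_{t_j<\tau_k}(\Delta_j\tX)^2\le4\delta(\kappa+2\delta).
\end{equation}
Next put $b_j=\ind_{t_j<\tau_k}\e[\Delta_j\tX|\F_{t_j}]$. Apply Lemma~\ref{count} to the mixture with steps $\ind_{b_j>0}\Delta_j\tX$ and to its martingale part. With \eqref{qv}, this bounds $\e\sum_jb_j^+$ uniformly in $n$. As $|\e\sum_jb_j|\le2\delta$, the same is true of $\e\sum_j|b_j|$. Killing $\tX$ at $\tau_k$ adds at most $\delta$, so $\tX\ind_{[0,\tau_k)}$ satisfies \eqref{quasi}. Hence $\tX$ has one-sided limits along $D$, and it is a semimartingale if $U$ is c\`adl\`ag.

Each rational $y\in(-r,r)$ is joined to $0$ by a finite chain of rationals $q_i$ with $|q_{i+1}-q_i|\le\delta(q_i)$, and $X^0=0$. So the same conclusions hold for $X^y=U_\cdot(y)$, and then for $X^\xi$ with $\xi\in\W_y$. By \eqref{slope}, the limits of $U$ exist for all $y\in I$ simultaneously.

Let us check \eqref{contr} for the right limits, at times $s<t$. Take $s_m\downarrow s$ and $u_n\downarrow t$ strictly in $D$, with $s_m<t$, and with $u_n=T$ if $t=T$. If $U_{t+}(\eta')\le U_{t+}(\eta)+c$, then $\eta_n'=\eta'\wedge V_{u_n}(U_{u_n}(\eta)+c)$ tends to $\eta'$. Moreover $U_{s_m}(\E_{s_m}\eta'_n)\le U_{s_m}(\E_{s_m}\eta)+c$. It suffices to let $n\to\infty$ and then $m\to\infty$.

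Now let $U$ be c\`adl\`ag and $\|\xi\|<r$. For $s\in D$ and rational $y$, put
\begin{equation}\label{cover}
\sigma=\inf\{t\ge s:|Y^\xi_t-y|\ge\delta(y)\}\wedge T,\qquad \xi'=Y^\xi_\sigma\ind_{\sigma>s}+y\ind_{\sigma=s}.
\end{equation}
Then $\xi'\in\W_y$, and by Lemma~\ref{paths} and locality $X^\xi=X^{\xi'}$ on $[s,\sigma]$ when $\sigma>s$. Since $Y^\xi$ is continuous, a.s.\ finitely many of these intervals $(s,\sigma]$ cover $(0,T]$. Take a large finite collection of them, make them disjoint, and integrate the corresponding $dX^{\xi'}$ over each. We obtain a semimartingale equal to $X^\xi-X^\xi_0$ with probability close to one.
\end{proof}

The first assertion of the theorem is proved. From now on $U$ is c\`adl\`ag, and we write
\[
dX^\xi=Z^\xi\cdot dB-dC^\xi,
\]
with $C^\xi$ predictable and of finite variation. We use $\tZ^\xi$, $\tC^\xi$ in the same way. By \eqref{qv} and Fatou's lemma, $\e\int_0^{\tau_k}|\tZ^\xi|^2dt<\infty$ for $\xi\in\W_y$.

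\subsection{The clock}

\begin{lem}\label{clock}
For each $y$ and $k$ there is an integrable predictable nondecreasing process $A^{y,k}$ such that, for all $\xi\in\W_y$,
\[
|d\tC^\xi|\le dA^{y,k}+\kappa|\tZ^\xi|^2dt\qquad\text{on }(0,\tau_k].
\]
\end{lem}

\begin{proof}
Take finitely many $\xi_i\in\W_y$ and disjoint predictable sets $H_i\subset(0,\tau_k]$. Using a predictable Hahn decomposition, let $H_i'$ be the part of $H_i$ where $d\tC^{\xi_i}\le0$. Then $G=\sum_i\int\ind_{H'_i}d\tX^{\xi_i}$ equals $K+M$, with $K$ nondecreasing and $M$ a square integrable martingale.

Elementary approximations of the $H_i'$ give mixtures $G^n\to G$ ucp. Let $\theta_n$ be the first $t\in D_n$ such that $t\ge\tau_k$ or $|G^n_t-G_t|>\delta$. Lemma~\ref{count} applies to $(G^n,\theta_n,M)$, and $G^n_{\theta_n}\to G_T$ in probability. By Fatou's lemma, $\e K_T\le\kappa(1+\e M_T^2)$. Treating $H_i\setminus H_i'$ symmetrically and adding, we obtain
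\[
\sum_i\pi^{\xi_i}(H_i)\le2\kappa,\qquad\text{where }\ \pi^\xi(H)=\e\int_{(0,\tau_k]}\ind_H\big(|d\tC^\xi|-\kappa|\tZ^\xi|^2dt\big).
\]
Thus the signed measures $\pi^\xi$, $\xi\in\W_y$, have a finite least upper bound in the lattice of measures on $\mathcal P$. It is nonnegative because $\pi^y=0$, and it does not charge evanescent sets. By Dol\'eans' theorem \cite{DM82} it is the measure of a predictable nondecreasing process $A^{y,k}$. All processes involved being predictable, the inequality between measures on $\mathcal P$ holds pathwise.
\end{proof}

Let $A'$ be a combination of all the $A^{y,k}$, with positive weights, such that $\e A'_T<\infty$. Let $\Sigma\in\mathcal P$ be a $dt\otimes d\p$-null set carrying the singular part of $dA'\otimes d\p$. We define
\[
S=\int_0^\cdot\ind_\Sigma\,dA',\qquad A_t=t+S_t,\qquad \mu=dA\otimes d\p.
\]
By Lemma~\ref{clock}, the chains $(q_i)$ and \eqref{cover}, for every $\|\xi\|<r$ we have $dC^\xi=a^\xi dA$ with $a^\xi$ predictable. All Brownian integrands are taken to be zero on $\Sigma$. We put
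\[
J^\xi_t=(X^\xi_{t-},Z^\xi_t,a^\xi_t).
\]

\subsection{The graph of the generator}
For each rational $y$ and each ball $Q$ in a countable base of $\R^{d+2}$, choose countably many $\xi\in\W_y$ which realize the $\mu$-essential union of the sets $\{J^\xi\in Q\}$, $\xi\in\W_y$. List all these variables as $\xi^{(1)},\xi^{(2)},\dots$, and use the superscript $(i)$ for the associated processes. Define
\[
\Gamma_t(\omega)=\overline{\{J^{(i)}_t(\omega):i\ge1\}}\ \cap\ \big(O_t(\omega)\times\R^d\times\R\big).
\]

\begin{lem}\label{graph}
Each of the following holds $\mu$-a.e.
\begin{enumerate}
\item[\rm(i)] For given $\|\xi\|<r$, $J^\xi_t\in\Gamma_t$.
\item[\rm(ii)] If $(x,z,a)\in\Gamma_t$ and $x=U_{t-}(w)$, then $x-a\,\Delta A_t=U_t(w)$.
\item[\rm(iii)] For $r'<r$, and with $\alpha,\gamma$ as described in {\rm(b)}, $|a|\le\alpha_t+\gamma_t|z|^2$ for all $(x,z,a)\in\Gamma_t$ with $U_{t-}(-r')\le x\le U_{t-}(r')$.
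\item[\rm(iv)] The projection of $\Gamma_t$ on the variables $(x,z)$ is $O_t\times\R^d$ off $\Sigma$, and $O_t\times\{0\}$ on $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi\in\W_y$, (i) holds by construction. For general $\xi$, the intervals $(s,\sigma]$ of \eqref{cover} cover $\{|Y^\xi-y|<\delta(y)\}$, and $J^\xi=J^{\xi'}$ on each of them. This proves (i). Relation (ii) holds for the $J^{(i)}$ because $Y^{(i)}$ is continuous, and it passes to the closure.

Patch the bounds of Lemma~\ref{clock} over the intervals $(\tau_{k-1},\tau_k]$, with $\tau_0=0$. Almost surely only finitely many of them are nonempty. Using the same covering, we get processes $\alpha^y,\gamma^y$ as in (b) such that, for every $\|\xi\|<r$,
\[
|a^\xi-a^y|\le\alpha^y+\gamma^y|Z^\xi-Z^y|^2\qquad\text{on }\{|Y^\xi-y|<\delta(y)\}.
\]
Finitely many of the open intervals $(y-\delta(y),y+\delta(y))$ cover $[-r',r']$, and (iii) follows.

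By (iii), the projection in (iv) is closed in $O_t\times\R^d$. On $\Sigma$ it contains the points $(U_{t-}(y),0)$ with $y$ rational, which settles that case. Off $\Sigma$, it is enough to show that it contains $(X^y_{t-},Z^y_t+z)$ a.e., for given rational $y$ and $z$.

Fix $k$ and $0<\eps\le\delta/L$. Let $\rho_0=0$, and let $\rho_{p+1}$ be the first time after $\rho_p$ at which $|z\cdot(B-B_{\rho_p})|=\eps$, capped by $\tau_k$. Set
\[
\xi_p=V_{\rho_{p+1}}\big(X^y_{\rho_{p+1}}+z\cdot(B_{\rho_{p+1}}-B_{\rho_p})\big).
\]
Then $\|\xi_p-y\|\le L\eps$, so $\xi_p\in\W_y$ and $|\tX^{\xi_p}|\le L\eps$. On $[\rho_p,\rho_{p+1}]$ the process $\tX^{\xi_p}-z\cdot(B-B_{\rho_p})$ is bounded by $(L+1)\eps$, and it vanishes at $\rho_{p+1}$ by Lemma~\ref{paths}. It\^o's formula for its square and Lemma~\ref{clock} give
\[
\e\int_{\rho_p}^{\rho_{p+1}}|\tZ^{\xi_p}-z|^2dt\le2(L+1)\eps\ \e\int_{(\rho_p,\rho_{p+1}]}\Big(dA^{y,k}+2\kappa|z|^2dt+2\kappa|\tZ^{\xi_p}-z|^2dt\Big).
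\]
For small $\eps$ the last term is absorbed on the left. The sum over $p$ of the left-hand sides is then $O(\eps)$. Letting $\eps\to0$ along a suitable sequence and using (i), we get the claim on $(0,\tau_k]$, and $k$ is arbitrary.
\end{proof}

The next lemma leads back from $\Gamma$ to $\E$.

\begin{lem}\label{verif}
Let $dG=Z\cdot dB-a\,dA$, let $\sigma\le T$ be a stopping time such that $G$ is bounded on $[0,\sigma]$, and let $0<r'<r$. Suppose that $\mu$-a.e.\ on $(0,\sigma]$ there is $x$ with
\[
(x,Z_t,a_t)\in\Gamma_t,\qquad U_{t-}(-r')\le x\le G_{t-}.
\]
Then $\E(V_\sigma(G_\sigma))\le V_0(G_0)$. If instead $G_{t-}\le x\le U_{t-}(r')$, the reverse inequality holds.
\end{lem}

\begin{proof}
By symmetry we prove the first statement only. Put $X^{(0)}=X^{-r'}$. Since $dA\ge dt$, right continuity gives $X^{(0)}\le G$ on $[0,\sigma)$.

Fix $\eps\in(0,1)$. For $m\ge1$, $\mu$-a.e.\ on $(0,\sigma]$ there is a least $i\ge1$ such that
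\[
|Z^{(i)}-Z|+|a^{(i)}-a|\le1/m,\qquad -r'-1\le X^{(i)}_-<G_-+\eps.
\]
Each $\xi^{(i)}$ oscillates by at most $2$. So the indices selected on non-null sets satisfy $\|\xi^{(i)}\|\le b$, for a constant $b\ge r'$ independent of $m$ and $\eps$. Take $m$ large, keep a large finite set of these indices, and use the index $0$ everywhere else, including after $\sigma$. By dominated convergence we obtain a finitely valued predictable index $\nu$ such that $X^{(\nu)}_-<G_-+\eps$ a.e.\ on $(0,\sigma]$, and such that $G'=G_0+\sum_i\int\ind_{\nu=i}\,dX^{(i)}$ satisfies
\[
\p\Big(\sup_{t\le\sigma}|G'_t-G_t|\ge\eps/2\Big)<\eps .
\]

Choose $D_n$-elementary indices $\nu_n\to\nu$, $\mu$-a.e. Reset $\nu_n$ to $0$ on $(t_j,t_{j+1}]$ whenever $X^{(\nu_n)}_{t_j}\ge G_{t_j}+\eps$. The convergence persists, because the inequality between left limits is strict. The corresponding processes $G^n$ therefore tend to $G'$ ucp.

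Let $\theta$ be the first $t\in D_n$ with $t\ge\sigma$ or $|G^n_t-G_t|>\eps$. For $t_j<\theta$, the value $G^n_{t_j}+2\eps$ lies above the process whose next step it copies. By \eqref{shift} and \eqref{os},
\[
\E\big(V_\theta(G^n_\theta+2\eps)\big)\le V_0(G_0+2\eps).
\]
Steps are at most $2b$, so the variable on the left is bounded uniformly in $n$ and $\eps$. For large $n$, with probability at least $1-2\eps$, the time $\theta$ is the first grid point not before $\sigma$ and this variable is within $3L\eps$ of $V_\sigma(G_\sigma)$. Here we use the right continuity of $G'$ and $V$. Let $\eps\to0$ and apply \eqref{h1}.
\end{proof}

\begin{lem}\label{mono}
For $\mu$-a.e.\ $(t,\omega)$: if $(x,z,a)$ and $(x',z,a')$ belong to $\Gamma_t$ and $x'<x$, then $a\le a'$.
\end{lem}

\begin{proof}
Suppose not. Then there are a rational $y$, numbers $\eps>0$ and $r'<r$ with $|y|+L\eps\le r'$, and a non-null predictable set $H$ on which some pair with $a>a'$ satisfies
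\begin{equation}\label{pair}
U_{t-}(-r')\le x'\le X^y_{t-}-\eps,\qquad X^y_{t-}+\eps\le x\le U_{t-}(r'),\qquad|z|\le1/\eps.
\end{equation}
By Lemma~\ref{graph}(iv), pairs satisfying \eqref{pair} also exist off $H$. Measurable selection gives predictable processes $(x,Z,a)$ and $(x',Z,a')$ in $\Gamma$ which satisfy \eqref{pair} a.e., with $a>a'$ on $H$. By Lemma~\ref{graph}(iii), $a$ and $a'$ are a.s.\ $dA$-integrable.

Take $A$ constant after $T$ and put $\rho_u=\inf\{t:A_t>u\}$ for $u>0$. By this change of time, Lebesgue's differentiation theorem and Fubini's theorem, for some $u$ the event
\[
F=\Big\{\rho_u\le T,\ (\rho_u,\omega)\in H,\ \int_{[\rho_u,t]}(a-a')\,dA>0\text{ for all }t>\rho_u\text{ close to }\rho_u\Big\}
\]
has positive probability. It belongs to $\F_{\rho_u}$ by right continuity of the filtration. Let $\rho=\rho_u$ on $F$ and $\rho=\infty$ elsewhere.

Let $G$ and $G'$ equal $X^y$ on $[0,\rho)$, and on the predictable interval $[\rho,T]$ let
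\[
dG=Z\cdot dB-a\,dA,\qquad dG'=Z\cdot dB-a'\,dA.
\]
Thus $G'_t-G_t=\int_{[\rho,t]}(a-a')\,dA$. Put
\[
\zeta=\inf\{t:|G_t-X^y_t|\vee|G'_t-X^y_t|>\eps\},\qquad\theta=\inf\{t:G'_t<G_t\}.
\]
On $F$ we have $\theta>\rho$. Let $(\theta_n)$ announce $\theta$ and set $\sigma=\zeta\wedge\theta_n\wedge(\rho+h)\wedge T$. Then $G'_\sigma\ge G_\sigma$.

For small $h$ and large $n$, there is a part of $F$ of positive probability on which $\theta_n>\rho+h$ and the integral is positive on $(\rho,\rho+h]$. There $G'_\sigma>G_\sigma$. This is clear if $\sigma>\rho$. If $\sigma=\rho$, then $\zeta=\rho$ or $\rho=T$; in both cases $A$ jumps at $\rho$, and $a_\rho>a'_\rho$.

By Lemma~\ref{graph}(ii) and \eqref{pair}, both processes are bounded on $[0,\sigma]$, with $G'_\sigma\ge U_\sigma(-r')$ and $G_\sigma\le U_\sigma(r')$. So $V_\sigma$ preserves the strict inequality. But Lemma~\ref{verif} gives
\[
\E(V_\sigma(G'_\sigma))\le y\le\E(V_\sigma(G_\sigma)),
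\]
which contradicts strict monotonicity.
\end{proof}

\subsection{End of the proof}
Outside a $\mu$-null predictable set, on which we put $f=0$, define
\[
f(t,x,z)=\max\{a:\ (x,z\ind_{\Sigma^c},a)\in\Gamma_t\}.
\]
It is finite by Lemma~\ref{graph}. It is measurable, being the limit as $m\to\infty$ of the supremum of the $a^{(i)}_t$ over those $i$ with $|X^{(i)}_{t-}-x|+|Z^{(i)}_t-z\ind_{\Sigma^c}|<1/m$.

Property (b) is Lemma~\ref{graph}(iii). By Lemma~\ref{mono}, $f$ is nonincreasing in $x$, and for fixed $z$ the fibre of $\Gamma_t$ over $(x,z\ind_{\Sigma^c})$ is a single point for all but countably many $x$. Since $\Gamma_t$ is relatively closed with locally bounded fibres, $f(t,\cdot,\cdot)$ is continuous wherever the fibre is a single point. This proves (a).

Let $\|\xi\|<r$ and drop the superscript $\xi$. The process
\[
K_t=\int_{(0,t]}\big(f(s,X_{s-},Z_s)-a_s\big)\,dA_s
\]
is nondecreasing by Lemma~\ref{graph}(i), and continuous by Lemma~\ref{graph}(ii). Let $\sigma$ be the time at which it reaches $1$, capped by $T$. The second part of Lemma~\ref{verif} applies to $G=X-K$ with $x=X_-$, and gives
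\[
\E\big(V_\sigma(X_\sigma-K_\sigma)\big)\ge\E(\xi)=\E\big(V_\sigma(X_\sigma)\big).
\]
Strict monotonicity forces $K_\sigma=0$, hence $K=0$. So $(X,Z)$ solves \eqref{bsde}. The symmetric argument shows that $a$ is also the least element of the fibre over $(X_-,Z)$. This fibre is therefore a single point $\mu$-a.e., which gives the continuity stated in (c).

Finally let $(G,Z')$ be another solution in the class of (c), and put $W_t=V_t(G_t)$. Both parts of Lemma~\ref{verif} apply with $x=G_-$. So $\E(W_\sigma)=W_0=\E(\xi)$ for every stopping time $\sigma\le T$. Take $\sigma=t$ on $F\in\F_t$ and $\sigma=T$ elsewhere. Then
\[
\E(\ind_FW_t+\ind_{F^c}\E_t\xi)=\E(\E_t\xi).
\]
The choices $F=\{W_t>\E_t\xi\}$ and $F=\{W_t<\E_t\xi\}$ give $W_t=\E_t\xi$. Hence $G=X^\xi$ and $Z'=Z^\xi$. \qed

\section{Additional results on nonlinear expectations}\label{add}

\subsection{Representation in the original scale}
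To obtain an ordinary BSDE, it is enough to require Peng's domination from one side, and only for terminal values which differ by a constant.

\begin{prop}\label{ordinary}
Let $\E$ satisfy \eqref{h1}. Assume that, for some $\lambda\ge0$,
\[
\E_s(\eta+c)\le\E_s(\eta)+e^{\lambda(t-s)}c\qquad(s\le t,\ \eta\in\Li_t,\ c\ge0).
\]
Then there is a generator $g$ such that, for every $\xi\in\Li_T$, the process $\E_t(\xi)$ is the unique bounded solution of \eqref{usual}. We have $g(t,y,0)=0$, the map $y\mapsto g(t,y,z)-\lambda y$ is nonincreasing, and $g$ has the growth and continuity properties of Theorem~\ref{mainthm}.
\end{prop}

\begin{proof}
Assumption \eqref{h2} holds with $L=e^{\lambda T}$. With $\beta_t=e^{-\lambda(T-t)}$, the functions $U_t(y)=\beta_ty$ form a contracting scale for $r=\infty$. The processes $X^y$ are absolutely continuous. So, $\mu$-a.e.\ on $\Sigma$, $f(t,\beta_ty,0)=0$ for all rational $y$, and by monotonicity $f=0$ there. It remains to put
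\[
g(t,y,z)=\lambda y+\beta_t^{-1}f(t,\beta_ty,\beta_tz).
\]
Constants solve \eqref{usual}, so a.e.\ $g(t,y,0)=0$ for rational $y$, and then for all $y$ by monotonicity.
\end{proof}

\subsection{Limits of the result}
Example \eqref{example} satisfies \eqref{h1} and \eqref{h2} with $L=3$, so the change of scale is needed in Theorem~\ref{mainthm}.

The generator cannot be required to be continuous everywhere. Let $u'(y)=e^{-2|y|}$ and $\E_t\xi=u^{-1}(\e[u(\xi)|\F_t])$. Since $u'$ is log-concave, $p\mapsto u(u^{-1}(p)+c)$ is concave for $c\ge0$. By Jensen's inequality, Proposition~\ref{ordinary} applies with $\lambda=0$. It\^o's formula identifies the generator as $-\operatorname{sgn}(y)|z|^2$ for $y\ne0$.

Assumption \eqref{h1} cannot be dropped. Let $\xi^*$ be the decreasing limit, as $t\uparrow T$, of the conditional essential supremum of $\xi$ given $\F_t$. Then $\E(\xi)=\frac12\e[\xi+\xi^*]$ is an $\F$-expectation, with $\E_t\xi=\frac12\e[\xi+\xi^*|\F_t]$ for $t<T$. It satisfies the inequality of Proposition~\ref{ordinary} with $\lambda=0$. For $\xi=\ind_{B^1_T>0}$ we have $\xi^*=1$, so $\E_t\xi$ jumps at $T$ and does not solve \eqref{usual}.

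We do not know whether \eqref{h2} can be removed altogether if scales that are not bi-Lipschitz and generators that are not monotone are allowed.

\section{Cash-subadditive risk measures}\label{cash}

El Karoui and Ravanelli \cite{ER09} showed that BSDEs with generators nonincreasing in $y$ produce cash-subadditive dynamic risk measures. We prove a converse. These functionals may discount, so they need not preserve constants.

Following \cite{Pen05}, a \emph{dynamic evaluation} is a family of monotone maps $\cR_{s,t}:\Li_t\to\Li_s$, $s\le t$, such that
\[
\cR_{t,t}=\mathrm{id},\qquad\cR_{s,t}\cR_{t,u}=\cR_{s,u},\qquad\cR_{s,t}(\ind_F\eta)=\ind_F\cR_{s,t}(\eta)\quad(F\in\F_s).
\]
The associated risk measure is $\eta\mapsto\cR_{s,t}(-\eta)$. Cash-subadditivity reads
\begin{equation}\label{h3}\tag{H3}
\cR_{s,t}(\eta+c)\le\cR_{s,t}(\eta)+c\qquad(c\ge0).
\end{equation}
On constants we assume that, for some $L\ge1$,
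\begin{equation}\label{h4}\tag{H4}
\begin{split}
&\cR_{t,T}(y')-\cR_{t,T}(y)\ge(y'-y)/L\qquad(y\le y'),\\
&t\mapsto\cR_{t,T}(y)\text{ is right continuous in probability.}
\end{split}
\end{equation}

\begin{thm}
Let $\cR$ be a dynamic evaluation satisfying \eqref{h3} and \eqref{h4}, such that $\cR_{0,T}$ is strictly monotone and satisfies \eqref{h1}. There are a clock $A$ and a generator $f$ as in Theorem~\ref{mainthm}, with $O_t=\R$, such that for every $\xi\in\Li_T$ a version of $\cR_{t,T}(\xi)$ is the unique bounded solution of \eqref{bsde}.
\end{thm}

\begin{proof}
Put $U_t(y)=\cR_{t,T}(y)$ for rational $y$ and extend by continuity. By \eqref{h3} and \eqref{h4}, \eqref{slope} holds with $r=\infty$. By locality and approximation, $\cR_{t,T}(\eta)=U_t(\eta)$ for $\eta\in\Li_t$. Define $\E_t=U_t^{-1}\circ\cR_{t,T}$ and $\E=\E_0$. For $F\in\F_t$,
\[
\cR_{0,T}(\ind_F\E_t\xi)=\cR_{0,t}(\ind_F\cR_{t,T}\xi)=\cR_{0,T}(\ind_F\xi).
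\]
So $\E$ is an $\F$-expectation with conditional expectations $\E_t$. It satisfies \eqref{h1}, and \eqref{h2} with the constant $L$.

For $\eta\in\Li_t$ we have $U_s(\E_s\eta)=\cR_{s,t}(U_t(\eta))$, so \eqref{h3} says that $U$ is contracting. By Lemma~\ref{semi} and \eqref{h4}, $U$ has a c\`adl\`ag version. We apply Theorem~\ref{mainthm} to this scale, for which $X^\xi_t=\cR_{t,T}(\xi)$.
\end{proof}

The singular part of the clock is needed here. It appears for $\cR_{s,t}(\eta)=e^{R_s-R_t}\e[\eta|\F_s]$ whenever the deterministic, right continuous, nondecreasing function $R$ is not absolutely continuous.

\end{document}
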